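\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}
\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cstr}[Thm]{Construction}
\newtheorem{Qstn}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cech}{\check{\mathrm C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathsf e}
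\newcommand{\op}{\mathrm{op}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\title{Optimal excision and triviality bounds\\ for higher Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all strongly Cartesian cubes in the simplex category which are sent to limit diagrams by every lower (or every upper) $d$-Segal object. The criterion is the acyclicity of finitely many explicit simplicial complexes, and it gives the optimal form of Walde's excision theorem for these objects. We also prove that Walde's triviality bound for $d$-Segal objects is sharp for all $d\geq2$, which answers his question in the negative.
\end{abstract}

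\tableofcontents

\section{Introduction}

The Segal objects of Rezk~\cite{Rezk} are simplicial objects whose $n$-simplices can be recovered from chains of edges. Dyckerhoff and Kapranov~\cite{DK} replaced such chains by the lower or the upper triangulation of a $d$-dimensional cyclic polytope. This leads to \emph{lower} and \emph{upper $d$-Segal objects}; an object with both properties is called \emph{$d$-Segal}. We refer to~\cite{Dyckerhoff} for a survey.

Walde~\cite[Theorem~7.2.2]{Walde} expressed these conditions as excision properties. He proved that a simplicial object is lower $(2k-1)$-Segal if and only if it sends the strongly biCartesian $(k+1)$-cubes of $\Delta$ to Cartesian cubes. The lower and upper $2k$-Segal conditions correspond in the same way to the left active and the right active ones among these cubes. Higher Segal objects send many other cubes to limit diagrams as well, and our first aim is to find all of them among the strongly Cartesian cubes.

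A strongly Cartesian cube is the \v Cech cube of a family $\F=(f_s\colon I_s\to[n])_{s\in S}$, which we call a \emph{covering}. We attach to it a simplicial complex $K(\F)$ on a linearly ordered set of vertices. If all $f_s$ are injective, then $K(\F)$ is the union of the faces $\Delta^{I_s}\subseteq\Delta^n$, so every subcomplex of $\Delta^n$ arises in this way. In general one first triples each vertex over which some $f_s$ is not injective, and omits the middle copy from the $s$-th face (Construction~\ref{cstr:blowup}).

Let $\tau\subseteq[n]$ be nonempty. In the lower (resp.\ upper) case, call $x\in[n]\setminus\tau$ an \textbf{inner gap} of $\tau$ if the number of elements of $\tau$ above $x$ is odd (resp.\ even). The \textbf{inner link} of a simplex $\tau$ of $K\subseteq\Delta^n$ is its link in $K$, restricted to the inner gaps of $\tau$. We call $K$ \textbf{lower} (resp.\ \textbf{upper}) \textbf{$d$-acyclic} if the following hold whenever $1\leq|\tau|\leq d+1$:
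\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} if $\tau$ has no inner gap, then $\tau\in K$;
\item\label{A2} if $\tau$ has an inner gap and $\tau\in K$, then the inner link of $\tau$ has the integral homology of a point.
\end{enumerate}

\begin{Theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $d\geq1$ (resp.\ $d\geq2$). For a covering $\F$ the following are equivalent:
\begin{enumerate}
\item every lower (resp.\ upper) $d$-Segal object, in every $\infty$-category with finite limits, sends the \v Cech cube of $\F$ to a Cartesian cube;
\item the complex $K(\F)$ is lower (resp.\ upper) $d$-acyclic.
\end{enumerate}
\end{Theorem}

Thus the strongly biCartesian cubes in Walde's characterization of lower or upper $d$-Segal objects can be replaced by all $d$-acyclic ones, of any dimension, and no further \v Cech cube can be added. In particular, condition (1) is decidable. Here are some examples.

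\begin{itemize}
\item The triangulation $012\cup023$ of the square is lower $2$-acyclic. The triangulation $013\cup123$ is not, because $012$ has no inner gap.
\item The covering of $[1]$ by $\{0,0',1\}\to\{0,1\}$ and $\{0\}\hookrightarrow\{0,1\}$ also has the complex $012\cup023$. This gives a unitality condition for lower $2$-Segal objects, as in~\cite{FGKPW}.
\item Let $L$ be any simplicial complex on $\{1,\dots,n-1\}$, with $n\geq 2$, and form the union
\[
K=\Delta^{\{0,\dots,n-1\}}\cup\Delta^{\{1,\dots,n\}}\cup\bigl(\Delta^{\{0,n\}}*L\bigr).
\]
In the lower case, the inner link of $\{0,n\}$ is $L$, and that of $\{n\}$ is homotopy equivalent to the suspension of $L$. The other inner links relevant for $d=1$ are simplices. So all Segal objects satisfy descent for $K$ if and only if $L$ is acyclic. Hence \ref{A2} can be replaced neither by contractibility nor by rational acyclicity.
\end{itemize}

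From his theorem Walde deduced that, for $d\geq2$, a lower or upper $d$-Segal object is trivial as soon as it is trivial on $\Delta_{<d}$ \cite[Proposition~7.3.1]{Walde}. He left open whether this is sharp, and asked whether triviality on $\Delta_{\leq k}$ suffices for lower $(2k-1)$-Segal objects and for lower or upper $2k$-Segal objects \cite[Question~7.3.3]{Walde}. It does suffice for simplicial abelian groups, by \cite[Theorem~4.12]{DJW}. Our second result settles the problem.

\begin{Theorem}[Theorem~\ref{thm:sphere} and Proposition~\ref{prop:sets}]\label{intro:sharp}
\leavevmode
\begin{enumerate}
\item For every $d\geq2$ there is a nontrivial $d$-Segal simplicial groupoid which is trivial on $\Delta_{<d-1}$.
\item For every $k\geq2$ there is a nontrivial $2k$-Segal simplicial set which is trivial on $\Delta_{\leq k}$.
\end{enumerate}
\end{Theorem}

The example in (1) is the free symmetric monoidal groupoid on the pointed simplicial set $\Delta^m/\partial\Delta^m$, where $m=d-1$. This is the analog for finite sets of Poguntke's higher Segal construction, which he proved to be lower $(2m-1)$-Segal \cite[\S3]{Poguntke}. What is new is that for finite sets it is already $(m+1)$-Segal.

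Several sufficient conditions for descent were known besides Walde's. Poguntke treated arbitrary triangulations of cyclic polytopes \cite[\S2]{Poguntke}, and Feller studied generalized horns for $d=2$ \cite{Feller}. Constantin, Fritz, Perrone and Shapiro~\cite{CFPS} obtained fillers for directed acyclic configurations; their notion of acyclicity is combinatorial and differs from ours. Hackney and Lynd~\cite{HL} reformulated Walde's theorem in terms of gapped subsets, and we start from their formulation. In a complementary direction, Hackney~\cite{Hackney} showed that for $(d+1)$-coskeletal simplicial sets the $d$-Segal conditions need only be checked in two dimensions.

Theorem~\ref{intro:main} treats the lower and the upper condition separately. For objects which satisfy both, it gives sufficient conditions for descent but not a classification; see Question~\ref{qstn}.

\subsection{Methods and structure of the paper}

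Section~\ref{sec:prelim} describes the higher Segal conditions by alternating sequences of signs. In Section~\ref{sec:tests} we build higher Segal spaces out of Eilenberg--MacLane spaces, starting from words which avoid such a sequence. They give homological obstructions to descent. In Section~\ref{sec:precovers} we show that for injective coverings there are no other obstructions. The argument is an induction along an ordering of the faces of $\Delta^n$, of the kind familiar from orientals and cyclic polytopes~\cite{Street,Rambau}. Section~\ref{sec:general} deals with arbitrary coverings, using a version of the retract argument of~\cite{FGKPW}. Section~\ref{sec:trivial} proves Theorem~\ref{intro:sharp} and depends only on Section~\ref{sec:prelim}.

\subsection{($\infty$-)categorical conventions}

We use the language of~\cite{Lurie}. Limits and colimits of spaces are homotopy limits and colimits, and groupoids are regarded as spaces. Simplicial objects are evaluated on all finite linearly ordered sets, and the value on $\emptyset$ is a terminal object. \emph{Trivial} means objectwise terminal.

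We use two standard facts about cubes. A cube is \emph{degenerate} if all its edges in some direction are equivalences; such a cube is Cartesian and coCartesian. If $Q\to B$ is a map of cubes of spaces and $B$ is Cartesian, then $Q$ is Cartesian if and only if the cube of fibers over each point of the initial vertex of $B$ is Cartesian. We call this the \emph{fiberwise criterion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coverings and \v Cech cubes}

\begin{Def}
A \textbf{covering} of $[n]$ is a finite family $\F=(f_s\colon I_s\to[n])_{s\in S}$ of monotone maps of finite linearly ordered sets such that, for each $i\in[n]$, at most one fiber $f_s^{-1}(i)$ has more than one element. If there is such an $s$, we call $i$ \textbf{thick} and $s$ its \textbf{owner}. A \textbf{precover} is a covering without thick vertices.
\end{Def}

By \cite[Proposition~4.1.4]{Walde}, coverings are exactly the families which extend to a strongly Cartesian cube in the augmented simplex category. This \textbf{\v Cech cube} sends $T\subseteq S$ to the linearly ordered set $\Cech\F(T)$ over $[n]$ whose fiber over $i$ is $\prod_{t\in T}f_t^{-1}(i)$. A simplicial object $\X$ \textbf{satisfies descent} for $\F$ if $\X\circ\Cech\F$ is Cartesian.

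\begin{Cstr}\label{cstr:blowup}
Let $[n]^\sharp\to[n]$ be obtained by replacing each thick vertex $i$ by three vertices $i'<i''<i'''$. The \textbf{blow-up} $\F^\sharp$ is the precover of $[n]^\sharp$ whose $s$-th member is the preimage of $f_s(I_s)$, minus the vertices $i''$ for which $s$ owns $i$. We let $K(\F)$ be the simplicial complex of nonempty subsets of $[n]^\sharp$ which lie in some member of $\F^\sharp$.
\end{Cstr}

\subsection{Higher Segal conditions as sign patterns}

Until the end of Section~\ref{sec:general} we fix either the lower $d$-Segal condition with $d\geq1$, or the upper one with $d\geq2$. For $j\geq0$ define signs
\[
\eps_j=(-1)^j\quad\text{(lower case)},\qquad \eps_j=(-1)^{j+1}\quad\text{(upper case)}.
\]
We write \textbf{$\eps$-Segal} and \textbf{$\eps$-acyclic} for the chosen versions of $d$-Segal and $d$-acyclic. A vertex $x\notin\tau$ with $a$ elements of $\tau$ above it is an inner gap exactly if $\eps_a=-$. We denote the set of inner gaps by $\In(\tau)$ and the inner link by
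\[
\lk_K(\tau)=\{\emptyset\neq J\subseteq\In(\tau)\mid\tau\cup J\in K\}.
\]

\begin{Def}
Let $x_1>\dots>x_{d+2}$ be elements of a finite linearly ordered set $N$, and put $R=\{x_j\mid\eps_j=-\}$. The cube $R\supseteq T\mapsto N\setminus T$ is called a \textbf{Segal cube}.
\end{Def}

No two elements of $R$ are adjacent in $N$. We use the following known results.

\begin{Thm}[Walde, Poguntke]\label{thm:known}
Let $\X$ be a simplicial object in an $\infty$-category with finite limits.
\begin{enumerate}
\item $\X$ is $\eps$-Segal if and only if it sends all Segal cubes to Cartesian cubes.
\item If $\X$ is lower or upper $d$-Segal, then it is lower and upper $(d+1)$-Segal.
\end{enumerate}
\end{Thm}

Part (1) combines \cite[Proposition~5.2.3 and Theorem~7.2.1]{Walde} with the path space criterion \cite[Proposition~2.7]{Poguntke}. It is the description by gapped subsets used in \cite[\S3]{HL} and \cite[Definition~4]{Hackney}. Part (2) is \cite[Proposition~2.10]{Poguntke}.

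\begin{Def}
A covering is \textbf{$\eps$-local} if every $\eps$-Segal space satisfies descent for it.
\end{Def}

Corepresentable functors preserve and jointly detect limits. So every $\eps$-Segal object, in any $\infty$-category with finite limits, satisfies descent for all $\eps$-local coverings.

\section{Homological obstructions to descent}\label{sec:tests}

\subsection{Test words}

We consider words in the four letters $+$, $-$, $*$ and $\ee$. A sequence of signs \textbf{occurs} in a word if it is a subsequence after each $\ee$ is replaced by ${+}{-}{+}$ and each $*$ by a suitable sign.

\begin{Def}
A word is \textbf{short} if $(\eps_{d+2},\dots,\eps_1)$ does not occur in it. A \textbf{test word} on $[n]$ is a short word $w=w_0\cdots w_n$ which contains $*$ or $\ee$.
\end{Def}

Shortness can be checked greedily. Expand the letters $\ee$ and read from right to left with a counter $a$, which starts at $0$ and increases by one whenever the current letter is $*$ or $\eps_{a+1}$. The word is short if and only if the counter ends at a value $\leq d+1$. The following operations preserve shortness:
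\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} replacing a segment $u$ by a segment $u'$ such that every alternating sequence occurring in $u'$ occurs in $u$;
\item\label{W2} inserting copies of $\eps_a$ at a place where the counter has the value $a$.
\end{enumerate}
By \ref{W2}, some sign can be inserted at any given place, and copies of $+$ can be inserted on one of the two sides of any given $*$.

For $\tau\subseteq[n]$ let $w^\tau$ be the word with $*$ on $\tau$, with $-$ on $\In(\tau)$, and with $+$ elsewhere. Its counter increases exactly at the elements of $\tau$. Hence $w^\tau$ is a test word whenever $1\leq|\tau|\leq d+1$.

\subsection{Test objects}

To each letter we attach a presheaf of free abelian groups on finite linearly ordered sets:
\begin{gather*}
G_+(N)=\Z,\qquad G_\ee(N)=\coker\bigl(\Z\xrightarrow{\mathrm{const}}\Z^N\bigr),\\
G_-(N)=\begin{cases}\Z&N=\emptyset\\0&N\neq\emptyset,\end{cases}\qquad
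G_*(N)=\begin{cases}0&N=\emptyset\\\Z&N\neq\emptyset.\end{cases}
\end{gather*}
The structure maps of $G_+$, $G_-$ and $G_*$ are identities whenever source and target are $\Z$. Note that $G_\ee(N)=0$ for $|N|\leq1$. For a word $w$ on $[n]$ and a monotone map $\alpha\colon N\to[n]$ we put
\[
G_w(\alpha)=\bigotimes_{i\in[n]}G_{w_i}\bigl(\alpha^{-1}(i)\bigr).
\]
If $w$ is a test word, this group vanishes for $N=\emptyset$.

Call a cube $A$ of abelian groups \emph{exact} if its total complex $\Tot A$ is acyclic. This holds if and only if the cube of Eilenberg--MacLane spaces $K(A,q)$ is Cartesian for all $q\geq0$. Indeed, an exact cube gives a Cartesian cube of spectra, and in general the total fiber of $K(A,q)$ has homotopy groups $\pi_j=H^{q-j}(\Tot A)$.

\begin{Def}
A covering $\F$ of $[n]$ is \textbf{$\eps$-exact} if the cube $G_w\circ\Cech\F$ is exact for every test word $w$ on $[n]$.
\end{Def}

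\begin{Lem}\label{lem:test}
Let $w$ be short and let $\alpha\colon N\to[n]$ be monotone. For every Segal cube on $N$, the cube $T\mapsto G_w(\alpha|_{N\setminus T})$ is exact.
\end{Lem}

\begin{proof}
The cube is the external tensor product of the cubes
\[
Q_i\colon\ R\cap N_i\supseteq T\longmapsto G_{w_i}(N_i\setminus T),\qquad N_i=\alpha^{-1}(i).
\]
They consist of free groups, so it suffices that one $Q_i$ is exact. Let $u_i$ be the alternating sequence formed by the signs $\eps_j$ with $x_j\in N_i$, in the order of $N$. The concatenation $u_0\cdots u_n$ is $(\eps_{d+2},\dots,\eps_1)$. Since $w$ is short, some $u_i$ does not occur in the letter $w_i$. There are four cases.
\begin{itemize}
\item If $w_i=+$, then $u_i$ contains $-$, so $Q_i$ is constant of positive dimension.
\item If $w_i=-$, then $u_i$ contains $+$, so no $N_i\setminus T$ is empty and $Q_i=0$.
\item If $w_i=*$, then $u_i$ contains both signs, so $Q_i$ is constant of positive dimension.
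\item If $w_i=\ee$, then $u_i$ contains ${-}{+}{-}$. So $Q_i$ has dimension at least two, and it is the quotient of $T\mapsto\Z^{N_i\setminus T}$ by a constant subcube. The summand of $\Z^{N_i\setminus T}$ indexed by $v\in N_i$ is constant in every direction other than $v$, hence exact.
\end{itemize}
In each case $Q_i$ is exact.
\end{proof}

\begin{Prop}\label{prop:local-exact}
Every $\eps$-local covering is $\eps$-exact.
\end{Prop}

\begin{proof}
For a test word $w$ and $q\geq0$, consider the simplicial space over $\Delta^n$ given by
\[
\X(N)=\coprod_{\alpha\colon N\to[n]}K\bigl(G_w(\alpha),q\bigr).
\]
This formula also gives the correct value for $N=\emptyset$. The simplicial set $\Delta^n$ is a nerve, hence lower $1$-Segal, hence $\eps$-Segal by Theorem~\ref{thm:known}(2). By Lemma~\ref{lem:test} and the fiberwise criterion, $\X$ is $\eps$-Segal too. If $\F$ is an $\eps$-local covering of $[n]$, then both $\X$ and $\Delta^n$ satisfy descent for it. Taking fibers over $\mathrm{id}_{[n]}$ shows that $K(G_w\circ\Cech\F,q)$ is Cartesian for every $q$.
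\end{proof}

\section{Precovers and inner links}\label{sec:precovers}

In this section $\F$ is a precover of $[n]$, viewed as a family of subsets $I_s\subseteq[n]$. We write $K=K(\F)$ and $I_T=\bigcap_{t\in T}I_t$, with $I_\emptyset=[n]$.

\subsection{Exact precovers are acyclic}

\begin{Prop}\label{prop:exact-acyclic}
If the precover $\F$ is $\eps$-exact, then $K$ is $\eps$-acyclic.
\end{Prop}

\begin{proof}
Let $1\leq|\tau|\leq d+1$. For $\sigma\subseteq[n]$ let $D(\sigma)$ be the cochain complex with one generator in degree $|J|$ for each $J\subseteq\In(\tau)$ with $\tau\cup J\subseteq\sigma$, and with the simplicial coboundary. It is $\Z$ in degree $0$ if $\tau\subseteq\sigma$ and $\sigma\cap\In(\tau)=\emptyset$, and it is acyclic otherwise. So the inclusion of $0$-cocycles is a natural quasi-isomorphism $G_{w^\tau}(\sigma)\to D(\sigma)$. Since $w^\tau$ is a test word, the total complex of $T\mapsto D(I_T)$ is acyclic.

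Filter this total complex by $|J|$. A fixed $J$ contributes the augmented cochain complex of the simplex on $\{s\mid\tau\cup J\subseteq I_s\}$. This is acyclic if $\tau\cup J\in K$, and a single copy of $\Z$ otherwise. It follows that the subcomplex of $D([n])$ spanned by the $J$ with $\tau\cup J\notin K$ is acyclic.

If $\In(\tau)=\emptyset$, this says that $\tau\in K$. If $\In(\tau)\neq\emptyset$ and $\tau\in K$, the subcomplex is a shift of the relative cochain complex of the pair $(\Delta^{\In(\tau)},\lk_K(\tau))$. So the finite complex $\lk_K(\tau)$ has the integral cohomology, and hence the homology, of a point.
\end{proof}

\subsection{Acyclic precovers are local}

Define the \textbf{height} of a subset $\tau=\{t_1>\dots>t_r\}$ of $[n]$ by
\[
h(\tau)=-\sum_{j=1}^r\eps_j3^{t_j}.
\]

\begin{Lem}\label{lem:height}
\leavevmode
\begin{enumerate}
\item If $\emptyset\neq J\subseteq\In(\tau)$, then $h(\tau\cup J)<h(\tau)$.
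\item If $\emptyset\neq T\subseteq\{t_j\mid\eps_j=-\}$, then $h(\tau\setminus T)<h(\tau)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $x\notin\sigma$, with $a$ elements of $\sigma$ above $x$. Then $h(\sigma\cup\{x\})-h(\sigma)$ differs from $\eps_a3^x$ by at most $2\sum_{t<x}3^t<3^x$, so it has the sign $\eps_a$. Now add the elements of $J$, or remove those of $T$, one at a time in increasing order. At each step the elements above the current one are still those of $\tau$. So each step lowers the height.
\end{proof}

Let $P$ be the poset of nonempty subsets of $[n]$. Write $y(\sigma)$ for the presheaf of spaces on $P$ represented by $\sigma$, and put $y(\emptyset)=\emptyset$. Each Segal cube on a set $\sigma\in P$ gives a map
\begin{equation}\label{eq:generators}
\colim_{\emptyset\neq T\subseteq R}y(\sigma\setminus T)\longrightarrow y(\sigma).
\end{equation}
Let $L$ be the localization of presheaves at these maps \cite[Proposition~5.5.4.15]{Lurie}. For $\tau\in P$ and a presheaf $F$ we define the pointed space
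\[
C_\tau(F)=\cofib\Bigl(\bigl(\colim_{\emptyset\neq J\subseteq\In(\tau)}F(\tau\cup J)\bigr)_+\longrightarrow F(\tau)_+\Bigr).
\]

\begin{Lem}\label{lem:invariant}
If $|\tau|\leq d+1$, then $C_\tau(F)\to C_\tau(LF)$ is an equivalence for every $F$.
\end{Lem}

\begin{proof}
The functor $C_\tau$ preserves colimits, so the maps it inverts form a strongly saturated class. It therefore suffices to treat the maps \eqref{eq:generators}, that is, to show that $T\mapsto C_\tau(y(\sigma\setminus T))$ is coCartesian for each Segal cube on $\sigma$.

The space $C_\tau(y(\rho))$ depends only on $\rho\cap(\tau\cup\In(\tau))$, and it is contractible if $\rho$ meets $\In(\tau)$. Since $w^\tau$ is short, its letter at some $x_j$ is the sign opposite to $\eps_j$. If $\eps_j=-$, then $x_j\in R$ lies outside $\tau\cup\In(\tau)$, and the cube is degenerate in direction $x_j$. If $\eps_j=+$, then $x_j\in\In(\tau)$ lies in every $\sigma\setminus T$, and all vertices of the cube are contractible.
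\end{proof}

\begin{Prop}\label{prop:acyclic-local}
If $K$ is $\eps$-acyclic, then the precover $\F$ is $\eps$-local.
\end{Prop}

\begin{proof}
View $K$ as the presheaf on $P$ whose value is a point on the simplices of $K$ and empty elsewhere. Evaluating at each $\sigma\in P$ shows that $K\simeq\colim_{\emptyset\neq T\subseteq S}y(I_T)$. The restriction to $P$ of an $\eps$-Segal space is local for the maps \eqref{eq:generators}, and $y([n])$ is terminal. So it suffices to prove that $F=LK$ is terminal.

Suppose it is not, and choose $\tau$ of minimal height such that $F(\tau)$ is not contractible. If $|\tau|\geq d+2$, the $d+2$ largest elements of $\tau$ define a Segal cube. By Lemma~\ref{lem:height}(2), it exhibits $F(\tau)$ as a limit of contractible spaces, which is absurd. Hence $|\tau|\leq d+1$, and $C_\tau(F)\simeq C_\tau(K)$ by Lemma~\ref{lem:invariant}.

If $\In(\tau)=\emptyset$, this equivalence reads $F(\tau)_+\simeq K(\tau)_+$, and \ref{A1} makes $F(\tau)$ contractible. So $\In(\tau)\neq\emptyset$. By Lemma~\ref{lem:height}(1), the colimit in the definition of $C_\tau(F)$ is then a colimit of contractible spaces over a contractible poset. Consequently
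\[
F(\tau)\simeq C_\tau(F)\simeq C_\tau(K).
\]
If $\tau\notin K$, then $C_\tau(K)$ is a point. If $\tau\in K$, it is the unreduced suspension of $\lk_K(\tau)$. By \ref{A2} this suspension is simply connected and acyclic, hence contractible. Both cases contradict the choice of $\tau$.
\end{proof}

\section{Arbitrary coverings}\label{sec:general}

\subsection{Local = exact = acyclic}

\begin{Thm}\label{thm:main}
For a covering $\F$ the following are equivalent:
\begin{enumerate}
\item $\F$ is $\eps$-local;
\item $\F$ is $\eps$-exact;
\item $K(\F)$ is $\eps$-acyclic.
\end{enumerate}
\end{Thm}

The theorem follows from two lemmas, which are proved in the next subsections.

\begin{Lem}\label{lem:blowup}
A covering $\F$ is $\eps$-exact if and only if $\F^\sharp$ is $\eps$-exact.
\end{Lem}

\begin{Lem}\label{lem:thick}
Every $\eps$-exact covering is $\eps$-local.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
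For precovers the three conditions are equivalent by Propositions~\ref{prop:local-exact}, \ref{prop:exact-acyclic} and~\ref{prop:acyclic-local}. Since $K(\F)=K(\F^\sharp)$, Lemma~\ref{lem:blowup} extends the equivalence of (2) and (3) to all coverings. The equivalence of (1) and (2) is Proposition~\ref{prop:local-exact} together with Lemma~\ref{lem:thick}.
\end{proof}

Segal cubes are \v Cech cubes of $\eps$-local precovers. So we obtain:

\begin{Cor}
A simplicial object is $\eps$-Segal if and only if it satisfies descent for all coverings $\F$ such that $K(\F)$ is $\eps$-acyclic. This is the largest class of coverings which characterizes $\eps$-Segal objects in this way.
\end{Cor}

\subsection{Exactness and blow-ups}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
A word with the letter $\ee$ at a vertex which is not thick gives the zero cube, so we ignore such words. At vertices which are not thick, the same letter gives the same tensor factor for $\F$ and for $\F^\sharp$.

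Let $i$ be thick with owner $s$, and let $f_s^{-1}(i)\cong[l]$. Say that $T\subseteq S$ has \emph{state} $2$ at $i$ if some $f_t$ with $t\in T$ misses $i$. Otherwise it has state $1$ if $s\in T$, and state $0$ if $s\notin T$. The fibers over $i$ are as follows:
\[
\begin{array}{c|ccc}
\text{state}&0&1&2\\\hline
\Cech\F(T)&[0]&[l]&\emptyset\\
\Cech\F^\sharp(T)&\{i',i'',i'''\}&\{i',i'''\}&\emptyset
\end{array}
\]
For an interval $A\subseteq\{0,1,2\}$, let $\one_A$ be the $S$-cube with value $\Z$ on the states in $A$ and $0$ elsewhere, with identities between the copies of $\Z$. The letters $+$, $-$, $*$ and $\ee$ at $i$ contribute the tensor factors $\one_{012}$, $\one_2$, $\one_{01}$ and $\one_1^{\oplus l}$ to $G_w\circ\Cech\F$, respectively.

Assume that $\F^\sharp$ is $\eps$-exact, and let $w$ be a test word on $[n]$. At each thick vertex in turn, substitute
\[
{+}\mapsto{+}{+}{+},\qquad {-}\mapsto{-}{-}{-},\qquad {*}\mapsto{*}{+}{+}\ \text{ or }\ {+}{+}{*},\qquad \ee\mapsto{*}{-}{*}.
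\]
By \ref{W1} and \ref{W2}, the choices can be made so that the result is a test word $u$. These triples contribute $\one_{012}$, $\one_2$, $\one_{01}$ and $\one_1$. So $G_w\circ\Cech\F$ is a sum of copies of the exact cube $G_u\circ\Cech\F^\sharp$.

Conversely, assume that $\F$ is $\eps$-exact, and let $u$ be a test word on $[n]^\sharp$ whose cube is not zero. The triple of letters over a thick vertex is of one of the following kinds.
\begin{itemize}
\item An outer letter is $-$. Then the triple contains no $*$ and contributes $\one_2$. We replace it by $-$.
\item No outer letter is $-$, and the middle letter is $+$. The triple contributes $\one_{01}$ if it contains a $*$, and $\one_{012}$ otherwise. We replace it by $*$ or by $+$, respectively.
\item No outer letter is $-$, and the middle letter is $-$ or $*$. Then ${+}{-}{+}$ occurs in the triple, so \ref{W1} allows us to replace it by any of $\ee$, $-$ and $*$. The triple contributes $\one_{12}$ if it equals ${+}{-}{+}$, and $\one_1$ or $\one_0$ otherwise.
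\end{itemize}
There are short exact sequences
\[
0\to\one_2\to\one_{12}\to\one_1\to0,\qquad 0\to\one_1\to\one_{01}\to\one_0\to0,
\]
and they remain exact after tensoring with the other factors. So it suffices to prove exactness after replacing each factor $\one_{12}$ by $\one_2$ or $\one_1$, and each factor $\one_0$ by $\one_1$ or $\one_{01}$. Every resulting cube is a direct summand of $G_w\circ\Cech\F$ for a word $w$ obtained by the replacements above. This word is short by \ref{W1}. It contains $*$ or $\ee$, because a triple containing $*$ is only ever replaced by one of these two letters. Hence $G_w\circ\Cech\F$ is exact.
\end{proof}

\subsection{Removing thick vertices}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
We use induction on the number of thick vertices. For precovers the claim follows from Propositions~\ref{prop:exact-acyclic} and~\ref{prop:acyclic-local}. So let $\F$ be $\eps$-exact with a thick vertex $i$, owned by $s$, and let $f_s^{-1}(i)\cong[l]$ with $l\geq1$. Put $S'=S\setminus\{s\}$.

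For $[r]\in\Delta$, let $I[r]\to[n]$ be obtained from $f_s$ by replacing the fiber over $i$ by $[r]$. Let $\F[r]$ be the resulting covering. It is functorial in $[r]$, and $\F[l]=\F$. Let $a\colon[1]\to[l+1]$ be the map which preserves both endpoints. Define an $S$-indexed covering $\HH$ of $I[l+1]$ as follows: its $s$-th map is $I[a]\colon I[1]\to I[l+1]$, and its other maps are the pullbacks of the $f_t$. Both $\F[0]$ and $\HH$ have fewer thick vertices than $\F$.

\emph{Step 1: $\F[0]$ and $\HH$ are $\eps$-exact.}
The cube $\Cech\F[0]$ is a retract of $\Cech\F$ over $[n]$, which settles the first claim.

For the second, let $u$ be a test word on $I[l+1]$ such that $G_u\circ\Cech\HH$ is not zero. Call the fibers of $I[l+1]\to[n]$ \emph{blocks}. A block with several elements contains no thick vertex of $\HH$, so it does not carry the letter $\ee$. Write
\[
G_u\circ\Cech\HH=B\otimes D,
\]
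where $B$ collects the factors from the block over $i$. The cube $D$ is constant in direction $s$.

Let $T\subseteq S'$. If some $f_t$ with $t\in T$ misses $i$, then $B(T)\to B(T\cup\{s\})$ is an isomorphism. For all other $T$ it is one and the same map $\beta$, induced by restricting the block to its two endpoints. Let $D'$ be the $S'$-cube which is $0$ on the sets $T$ of the first kind and agrees with $D$ on the others. Dividing out the exact subcube indexed by the sets of the first kind gives a quasi-isomorphism
\begin{equation}\label{eq:tensor}
\Tot(G_u\circ\Cech\HH)\simeq\Tot(\beta)\otimes\Tot(D').
\end{equation}
The map $\beta$ is an isomorphism if an endpoint of the block carries $-$, or if all its interior vertices carry $+$. In these cases we are done. In all other cases ${+}{-}{+}$ occurs in the block over $i$, and we define a word $w$ on $[n]$ as follows.
\begin{itemize}
\item Put $w_i=\ee$.
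\item If the block over $j\neq i$ has one element, let $w_j$ be its letter.
\item If the block over $j\neq i$ has several elements, then the fibers of $\Cech\HH(T)$ over them are all empty or all singletons. So the block does not carry both $-$ and $*$. Let $w_j$ be whichever of these two letters it carries, and $+$ if it carries neither.
\item If the block over $j$ is empty, insert a sign $w_j$ according to \ref{W2}, after all other letters have been chosen.
\end{itemize}
By \ref{W1} and \ref{W2}, $w$ is a test word. The cube $G_w\circ\Cech\F$ vanishes on the subsets $T\subseteq S'$, and its restriction to the sets $T\cup\{s\}$ is $\Z^l\otimes D'$. Since $\F$ is $\eps$-exact and $l\geq1$, the cube $D'$ is exact. So \eqref{eq:tensor} is acyclic.

\emph{Step 2: $\F$ is $\eps$-local.}
Let $W$ be the class of maps of simplicial spaces which are inverted by $\mathrm{Map}(-,\X)$ for all $\eps$-Segal spaces $\X$. It is closed under retracts, cobase change and two-out-of-three. Put $\widetilde\F=\colim_{\emptyset\neq T\subseteq S}\Delta^{\Cech\F(T)}$, so that $\F$ is $\eps$-local if and only if $\widetilde\F\to\Delta^n$ lies in $W$. Decomposing the colimit in direction $s$ gives
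\[
\widetilde\F[r]\simeq\Delta^{I[r]}\sqcup_{M[r]}E,\qquad
\widetilde\HH\simeq\Delta^{I[1]}\sqcup_{M[1]}M[l+1],
\]
where
\[
M[r]=\colim_{\emptyset\neq T\subseteq S'}\Delta^{\Cech\F[r](T\cup\{s\})},\qquad
E=\colim_{\emptyset\neq T\subseteq S'}\Delta^{\Cech\F(T)}.
\]
Hence $\widetilde\F[a]\colon\widetilde\F[1]\to\widetilde\F[l+1]$ is a cobase change of $\widetilde\HH\to\Delta^{I[l+1]}$. It lies in $W$ by Step~1 and induction.

Let $b\colon[l+1]\to[1]$ send $0,\dots,l$ to $0$ and $l+1$ to $1$. Since $ba=\mathrm{id}$, we have $\widetilde\F[b]\in W$. The arrow $[l]\to[0]$ is a retract of $b$, by means of the inclusions of initial segments. Therefore $\widetilde\F[l]\to\widetilde\F[0]$ lies in $W$. So does $\widetilde\F[0]\to\Delta^n$, again by Step~1 and induction. Their composite is $\widetilde\F\to\Delta^n$.
\end{proof}

\section{Triviality bounds for higher Segal objects}\label{sec:trivial}

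\subsection{The sharp bound}

\begin{Cstr}
Fix $m\geq1$. Let $\X^m(N)$ be the groupoid of finite sets $A$ in which each element $a$ is labeled by a monotone surjection $p_a\colon N\to[m]$. Its morphisms are the bijections which preserve labels. A monotone map $\theta\colon N'\to N$ sends $A$ to the subset $\{a\in A\mid p_a\theta\text{ is surjective}\}$ with the labels $p_a\theta$. This defines a simplicial groupoid $\X^m$.
\end{Cstr}

The object $\X^m$ is trivial on $\Delta_{<m}$, and $\X^m([m])$ is the groupoid of finite sets.

\begin{Thm}\label{thm:sphere}
The simplicial groupoid $\X^m$ is lower and upper $(m+1)$-Segal.
\end{Thm}

\begin{proof}
Consider a lower or upper Segal cube given by $x_1>\dots>x_{m+3}$ in $N$, so that $R$ consists of every second $x_j$. Write $N_T=N\setminus T$ for $T\subseteq R$.

Let $p\colon N_T\to[m]$ be a monotone surjection. Call $x\in R\setminus T$ \emph{essential} if $\{x\}$ is a fiber of $p$, and let $R_p\supseteq T$ be the set of all other elements of $R$. The neighbors in $N$ of an element of $R$ are not in $R$. Hence a fiber of $p$ contained in $R$ is a singleton, and being essential depends only on the values of $p$ at $x$ and at its neighbors in $N$. For $T\subseteq T'\subseteq R$ we conclude:
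\begin{equation}\label{eq:essential}
p|_{N_{T'}}\text{ is surjective}\iff T'\subseteq R_p,\qquad\text{and in this case } R_{p|_{N_{T'}}}=R_p.
\end{equation}

An object of $\lim_{\emptyset\neq T\subseteq R}\X^m(N_T)$ consists of labeled sets $A_T$ and injections $A_{T'}\to A_T$ for $T\subseteq T'$. The injections are compatible with composition and with restriction of labels, and they have image $\{a\mid T'\subseteq R_{p_a}\}$. For $\emptyset\neq Q\subseteq R$ put $A_T^Q=\{a\in A_T\mid R_{p_a}=Q\}$. This set is empty unless $T\subseteq Q$. If $T\subseteq Q$, then $A_Q^Q\to A_T^Q$ is a bijection by \eqref{eq:essential}. So passing to $\coprod_QA_Q^Q$ identifies the limit with the groupoid of finite sets labeled by the following data:
\begin{itemize}
\item[$(\dagger)$] a nonempty set $Q\subseteq R$, and monotone surjections $p_T\colon N_T\to[m]$ for $\emptyset\neq T\subseteq Q$ which are compatible under restriction and satisfy $R_{p_Q}=Q$.
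\end{itemize}

For a monotone surjection $p\colon N\to[m]$ the set $R_p$ is nonempty, since otherwise $p$ would take $m+3$ different values on the $x_j$. So $p$ gives a label $(\dagger)$ with $Q=R_p$, and the map from $\X^m(N)$ to the limit is induced by this assignment of labels. We must show that the assignment is bijective. By \eqref{eq:essential}, it suffices to show that each family $(\dagger)$ extends to a unique monotone map $N\to[m]$.

Suppose that $|Q|\geq2$. The sets $N_{\{x\}}$ with $x\in Q$ cover $N$, and the maps $p_{\{x\}}$ agree on overlaps, so they glue uniquely. The glued map is monotone, because any two adjacent elements of $N$ lie in a common $N_{\{x\}}$.

Suppose that $Q=\{x_j\}$. Then all other elements of $R$ are essential for $p_Q$. Delete $x_j$ from the sequence $x_1,\dots,x_{m+3}$. Since $m+2$ terms remain, two consecutive ones have the same value under $p_Q$. Neither of them is essential, so they must be $x_{j-1}$ and $x_{j+1}$. Hence there is exactly one monotone extension of $p_Q$ to $x_j$.
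\end{proof}

\begin{Cor}
Let $d\geq2$ and $r\geq0$. Triviality on $\Delta_{\leq r}$ implies triviality for all lower $d$-Segal objects if and only if $r\geq d-1$. The same holds for upper $d$-Segal objects and for $d$-Segal objects.
\end{Cor}

\begin{proof}
Sufficiency is \cite[Proposition~7.3.1]{Walde}, which was recalled in the introduction. For necessity take $\X^{d-1}$.
\end{proof}

Walde's question concerns $r=\lceil d/2\rceil$. Its answer is therefore negative for every $d\geq4$, that is, in every case which was left open.

\subsection{A counterexample in simplicial sets}

For even $d$ we can remove the automorphisms. Let $k\geq2$ and $m=k+1$. For $A\in\X^m(N)$ and $a\in A$, put $c(a)=\min p_a^{-1}(2)$. Say that two distinct elements $a,b\in A$ \textbf{meet} if $p_a^{-1}(i)\cap p_b^{-1}(i)\neq\emptyset$ for all $i\in[m]$. An \textbf{orientation} of $A$ chooses one of $a\prec b$ and $b\prec a$ for each pair which meets, subject to two rules:
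\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} if $a$ and $b$ meet and $c(a)<c(b)$, then $a\prec b$;
\item\label{O2} the relation $\prec$ has no cycle of length three.
\end{enumerate}
If two elements meet, or satisfy $c(a)<c(b)$, after pullback along $N'\to N$, then they did so before. Hence orientations pull back, and oriented labeled sets form a simplicial groupoid $\Y\to\X^m$. Elements with the same label are linearly ordered by $\prec$, so there are no nontrivial automorphisms. We may thus regard $\Y$ as a simplicial set. It is trivial on $\Delta_{\leq k}$, and $\Y([k+1])=\mathbb N$.

\begin{Prop}\label{prop:sets}
The simplicial set $\Y$ is lower and upper $2k$-Segal.
\end{Prop}

\begin{proof}
Since $2k\geq m+1$, the object $\X^m$ is $2k$-Segal. Take a lower or upper Segal cube on $N$ for $d=2k$. Then $|R|=m$, and $R$ omits $\min N$ or $\max N$. Fix $A\in\X^m(N)$. By the fiberwise criterion, we must show that each compatible family of orientations of the restrictions $A|_{N_T}$, for $\emptyset\neq T\subseteq R$, comes from a unique orientation of $A$.

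Let $B\subseteq A$ consist of two or three elements which meet pairwise. Pairwise intersecting intervals have a common point, so the intervals $M_i=\bigcap_{b\in B}p_b^{-1}(i)$ are nonempty. Let $R_B$ be the set of $x\in R$ such that $\{x\}$ is none of the $M_i$. As in \eqref{eq:essential}, the elements of $B$ survive and meet pairwise in $A|_{N_T}$ if and only if $T\subseteq R_B$. One of $M_0$ and $M_m$ is not contained in $R$, and $m\geq3$. Counting the remaining intervals gives
\begin{equation}\label{eq:count}
|R_B|\geq\bigl|\{i\in\{1,2\}\mid M_i\not\subseteq R\}\bigr|.
\end{equation}
If $c$ is constant on $B$, then $M_1$ and $M_2$ contain adjacent elements of $N$, and so $R_B\neq\emptyset$.

Let $B=\{a,b\}$ be a pair which meets. If $R_B\neq\emptyset$, the family orients $B$ in the same way for all $\emptyset\neq T\subseteq R_B$, by comparison with $T=R_B$. If $c(a)=c(b)$, we have to choose this orientation. If $c(a)<c(b)$, we have to choose $a\prec b$. This proves uniqueness.

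In the second case we must check that our choice agrees with the family when $R_B\neq\emptyset$. Put $V=\{v\in N\mid c(a)\leq v<c(b)\}$. If some $x\in R_B$ satisfies $V\neq\{x\}$, then $c(a)<c(b)$ still holds on $N_{\{x\}}$, and \ref{O1} gives the agreement. Otherwise $R_B=V=\{x\}$ for some $x$. Then the two neighbors of $x$ lie in $M_1$ and $M_2$ and are not in $R$, which contradicts \eqref{eq:count}.

It remains to verify \ref{O2}. On a cycle $B$ of length three, $c$ would be constant by \ref{O1}. Then $R_B\neq\emptyset$, and the cycle would already appear in the given orientation over $N_{R_B}$.
\end{proof}

We end with two problems which this paper does not settle.

\begin{Qstn}\label{qstn}
For which coverings do all objects that are both lower and upper $d$-Segal satisfy descent? What is the optimal triviality bound for $d$-Segal objects in ordinary categories?
\end{Qstn}

\begin{thebibliography}{FGKPW21}

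\bibitem[CFPS21]{CFPS}
C.~Constantin, T.~Fritz, P.~Perrone and B.~Shapiro, \emph{Weak cartesian properties of simplicial sets}, arXiv:2105.04775.

\bibitem[DJW19]{DJW}
T.~Dyckerhoff, G.~Jasso and T.~Walde, \emph{Simplicial structures in higher Auslander--Reiten theory}, Adv. Math. \textbf{355} (2019).

\bibitem[DK19]{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Mathematics 2244, Springer, 2019.

\bibitem[Dyc25]{Dyckerhoff}
T.~Dyckerhoff, \emph{Cyclic polytopes, orientals, and correspondences: some aspects of higher Segal spaces}, arXiv:2505.02051.

\bibitem[Fel22]{Feller}
M.~Feller, \emph{Quasi-2-Segal sets}, arXiv:2204.01910.

\bibitem[FGKPW21]{FGKPW}
M.~Feller, R.~Garner, J.~Kock, M.~U.~Proulx and M.~Weber, \emph{Every 2-Segal space is unital}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem[Hac26]{Hackney}
P.~Hackney, \emph{Coskeletality and the higher Segal conditions}, arXiv:2607.24476.

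\bibitem[HL25]{HL}
P.~Hackney and J.~Lynd, \emph{Higher Segal spaces and partial groups}, arXiv:2507.05437.

\bibitem[Lur09]{Lurie}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Pog17]{Poguntke}
T.~Poguntke, \emph{Higher Segal structures in algebraic $K$-theory}, arXiv:1709.06510.

\bibitem[Ram97]{Rambau}
J.~Rambau, \emph{Triangulations of cyclic polytopes and higher Bruhat orders}, Mathematika \textbf{44} (1997).

\bibitem[Rez01]{Rezk}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Str87]{Street}
R.~Street, \emph{The algebra of oriented simplexes}, J. Pure Appl. Algebra \textbf{49} (1987).

\bibitem[Wal19]{Walde}
T.~Walde, \emph{Higher Segal spaces via higher excision}, arXiv:1906.10619.

\end{thebibliography}
\end{document}
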